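\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\ze}{\mathbf 0}
\newcommand{\PS}[1]{\mathcal P_{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Be}{\mathsf B}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Sharp coalescent approximation and the full phase diagram\\ of Poisson--Dirichlet genealogies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the genealogy of discrete-time populations of size $N$ in which reproductive success is not inherited. With no assumption on the offspring law, we show that the genealogy of $n$ individuals is within $n^3(c_N+12/N)$, in total variation, of an explicit $\Xi$-coalescent. Here $c_N$ is the pair coalescence probability, and the order $n^3c_N$ is attained. For Wright--Fisher models with arbitrary independent weights, the approximating process can be taken to be a $\Lambda$-coalescent computed from the marginal laws. We then determine the limit genealogy, and the exact time scale, of the model whose weights are the $\gamma$-th powers of a size-biased pick from PD$(\alpha,\theta)$, for all $0<\alpha<1$, $\theta>-\alpha$ and $\gamma\in\R$. This extends a theorem stated by Siri-J\'egousse and Wences for $\alpha/2<\gamma\le\alpha$, and corrects it when $\gamma<\alpha$. For $0<\gamma<\alpha/2$ the passage from Beta-coalescents to Kingman's coalescent is discontinuous, and mixtures of the two appear at criticality.
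\end{abstract}

\section{Introduction}

The ancestry of a sample from a large population is usually approximated by an exchangeable coalescent. For Cannings models this is justified by the theorem of M\"ohle and Sagitov \cite{MS}. Siri-J\'egousse and Wences \cite{SW} observed that the same argument applies whenever generations are i.i.d.\ and children are assigned to parents exchangeably. They call such populations Asymmetric Cannings (AC) models. The subclass in which children pick their parents independently, according to a random probability vector, is that of Asymmetric Wright--Fisher (AWF) models.

The criterion of \cite{MS,SW} concerns a fixed sample size. It takes as its hypothesis an expansion of the one-generation transition probabilities, which has to be established model by model. For i.i.d.\ offspring numbers or weights, with finite variance or suitable regularly varying tails, this was done in \cite{Sch,Cor,HM}. Rates of convergence in the domain of attraction of Kingman's coalescent were obtained in \cite{Moh}.

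Our first aim is to replace the criterion by inequalities that need no such hypothesis. We attach a $\Xi$-coalescent to every AC model and bound the total variation distance between the two genealogies, over all generations and explicitly in the sample size. For AWF models with independent weights we go further and compute an approximating $\Lambda$-coalescent from the laws of the individual weights. These laws may differ from parent to parent, and no moment or tail condition is imposed.

Our second aim is to settle the main example of \cite{SW}. This is the AWF model whose weights are $\tilde V_1^\gamma,\dots,\tilde V_N^\gamma$, for a size-biased pick $(\tilde V_i)$ from the Poisson--Dirichlet law PD$(\alpha,\theta)$. It originates in the exponential model of selection of \cite{BDMM}. Cortines and Mallein \cite{CM17} solved the case $\gamma=\alpha$, and Theorem 5.1 of \cite{SW} addresses $\alpha/2<\gamma\le\alpha$. We treat every real $\gamma$ and every $\theta>-\alpha$, including all critical cases. The weights become independent after conditioning on a single random variable, and our general estimate then reduces the problem to a one-dimensional integral.

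The answer has two notable features. First, for $0<\gamma\le\alpha$ the index of the limiting Beta-coalescent is $(\alpha+\theta)/\gamma$. In \cite{SW} it is stated to be $(\alpha+\theta)/\alpha$, which is correct only when $\gamma=\alpha$; we locate the discrepancy after Theorem \ref{th:PD}. In particular, the exponential model with noisy selection has the same phases as the noiseless model of \cite{CM18}. Second, for $0<\gamma<\alpha/2$ the limit jumps from a Beta-coalescent to Kingman's coalescent across a critical curve. Every mixture of the two occurs in a window of width $1/\log N$ around this curve.

Section \ref{sec:general} contains the general approximation theorems and shows their sharpness. Section \ref{sec:PD} states the phase diagram, applies it to exponential models, and proves it. References to \cite{SW} follow its arXiv version.

\section{Approximating genealogies without heritability}\label{sec:general}

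\subsection{Total variation distance between coalescent processes}

Let $\PS k$ be the set of partitions of $[k]=\{1,\dots,k\}$, and let $\ze_k$ be the partition into singletons. In an AC model, grouping the $N$ children of a generation by parent gives an exchangeable partition $\tilde\Pi^{(N)}$ of $[N]$. The genealogy $(\Pi^{(N,n)}_t)_{t\in\N}$ of $n\le N$ individuals starts from $\ze_n$ and is coagulated at each step by an independent copy of $\tilde\Pi^{(N)}$. We write
\[
P^{(k)}(\pi)=\P\big(\tilde\Pi^{(N)}|_{[k]}=\pi\big),\qquad c_N=P^{(2)}(\{\{1,2\}\}),
\]
and exclude the trivial case $c_N=0$. We regard $P^{(k)}$, and similar objects, as vectors indexed by $\PS k\setminus\{\ze_k\}$, and $\norm\cdot$ is their $\ell^1$ norm. In this section $C$ and $c$ denote positive universal constants.

A sequence $x=(x_i)$ with $x_i\ge0$ and $\sum x_i\le1$ defines a paintbox partition \cite{Ber}. Each element independently receives colour $i$ with probability $x_i$. Elements of equal colour form a block, and uncoloured elements are singletons. Let $\varrho^{(k)}_x$ be the resulting vector of probabilities. An AWF model with frequencies $\eta=(\eta_1,\dots,\eta_N)$ has $P^{(k)}=\E[\varrho_\eta^{(k)}]$, and so $c_N=\E\sum\eta_i^2\ge1/N$. We shall use the bounds
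\begin{equation}\label{eq:second}
\tfrac16\min(1,h)\le\norm{\varrho^{(k)}_x}\le\min(1,h),\qquad h=\binom k2\sum_ix_i^2 .
\end{equation}
Indeed, the number of pairs joined by the paintbox has mean $h$. Its second moment is at most $h+k(k-1)(k-2)\sum x_i^3+h^2\le h+(2h)^{3/2}+h^2\le3h(1+h)$. Now apply the Markov and Cauchy--Schwarz inequalities.

For a continuous-time exchangeable coalescent $\Pi$, let $Q^{(k)}(\pi)$ be the jump rate from $\ze_k$ to $\pi$, and let $R_k=\norm{Q^{(k)}}$. By consistency, $R_k$ is nondecreasing in $k$ and $R_k\le\binom k2R_2$. Put $H(x)=\varrho^{(k)}_{(x,0,0,\dots)}$. Its nonzero entries are $x^{|I|}(1-x)^{k-|I|}$, at the partition whose only non-singleton block is $I$. Given a finite measure $\Lambda$ on $[0,1]$, of total mass $|\Lambda|$, the $\Lambda$-coalescent \cite{Pit,Sag} has rates
\[
Q^{(k)}_\Lambda=\int x^{-2}H(x)\,\Lambda(dx).
\]
The entries of $x^{-2}H(x)$ are polynomials, and $R_2=|\Lambda|$.

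We say that a model is \emph{attracted to} $\Lambda$ if $c_N\to0$ and, for every $n$, the process $(\Pi^{(N,n)}_{\lfloor t/c_N\rfloor})_{t\ge0}$ converges weakly in $D([0,\infty),\PS n)$ to the $\Lambda$-coalescent. By \cite{MS}, or Theorem 2.1 of \cite{SW}, this holds if
\begin{equation}\label{eq:MS}
c_N\to0\qquad\text{and}\qquad P^{(k)}/c_N\to Q^{(k)}_\Lambda\quad\text{for all }k\ge2 .
\end{equation}
Finally, $d_n(\Pi)$ denotes the total variation distance between the laws of the whole sequences $(\Pi^{(N,n)}_t)_{t\in\N}$ and $(\Pi_t|_{[n]})_{t\in\N}$, both started from $\ze_n$.

\begin{lemma}\label{le:coupling}
If $R_2>0$, then
\[
d_n(\Pi)\le n^3R_2+2\sum_{k=2}^n\frac{\norm{P^{(k)}-Q^{(k)}}}{R_k}.
\]
\end{lemma}
\begin{proof}
We may assume $n^3R_2\le1$, so that $R_k\le1$ for $k\le n$. The generator $\mathbf Q$ of $\Pi|_{[k]}$ has maximal absolute row sum $2R_k$, and $e^{t\mathbf Q}$ is a contraction for this norm. By Taylor's formula, $e^{\mathbf Q}-\mathbf I-\mathbf Q$ has norm at most $2R_k^2$. So from a common state with $k$ blocks, the next steps of the two chains can be coupled to differ with probability at most $\norm{P^{(k)}-Q^{(k)}}+2R_k^2$. The expected number of integer times at which $\Pi|_{[n]}$ has $k$ blocks is at most $(1-e^{-R_k})^{-1}\le2/R_k$. Sum over $k$ and use $4\sum_{k\le n}\binom k2\le n^3$.
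\end{proof}

\subsection{Asymmetric Cannings models}

Let $\xi_1\ge\xi_2\ge\dots$ be the family sizes in one generation, that is, the block sizes of $\tilde\Pi^{(N)}$. Set
\[
x_i=\sqrt{\frac{\xi_i(\xi_i-1)}{N(N-1)}} .
\]
Let $\Pi^{\Xi_N}$ be the coalescent which, at rate one, is coagulated by the paintbox of an independent copy of $x$. Its characteristic measure is $\Xi_N=\E[(\sum_ix_i^2)\,\delta_x]$. It has $Q^{(k)}=\E[\varrho_x^{(k)}]$ and $R_2=c_N$.

\begin{theorem}\label{th:AC}
For every AC model and all $2\le k\le n\le N$,
\[
\norm{P^{(k)}-Q^{(k)}}\le\frac{12k^2}{N}R_k
\qquad\text{and}\qquad
d_n(\Pi^{\Xi_N})\le n^3\Big(c_N+\frac{12}N\Big).
\]
\end{theorem}

\begin{remark}
For fixed $k$ the first error is $O(c_N/N)$, which is always negligible on the coalescent time scale. Proposition 2.3 of \cite{SW}, with total offspring $N$, uses the frequencies $\xi_i/N$ instead. Its error is $O(1/N)$, and it therefore requires $Nc_N\to\infty$.
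\end{remark}

\begin{proof}
Condition on $(\xi_i)$ and put $z_i=\xi_i/N$. Since $z_i-1/N\le(\xi_i-1)/(N-1)\le z_i$, we have
\begin{equation}\label{eq:zx}
0\le z_i-x_i\le1/N,\qquad\sum_i(z_i^2-x_i^2)\le1/N .
\end{equation}
Take an urn with $\xi_i$ balls of colour $i$, and partition $[k]$ by the colours of $k$ draws made in one of three ways:
(a) without replacement; (b) with replacement; (c) with replacement, after which each draw of colour $i$ independently loses its colour with probability $1-x_i/z_i$. By exchangeability, (a) gives the conditional law of $\tilde\Pi^{(N)}|_{[k]}$, whose vector we call $P_\xi$. Scheme (c) gives $\varrho^{(k)}_x$.

Scheme (a) is scheme (b) conditioned on an event of probability at least $1-\binom k2/N$. Schemes (b) and (c) differ only if a pair joined in (b) is separated in (c). By \eqref{eq:zx} this has probability at most $1/N$ for each pair. Hence $\norm{P_\xi-\varrho_x^{(k)}}\le2k^2/N$.

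Next, the event that draws $1$ and $2$ both end with colour $i$ has probability $x_i^2$ in both (a) and (c). Given this event, the two partitions are again within $k^2/N$ in total variation. To see this, fix two distinct balls of colour $i$ as the first two draws, let them keep their colour, and repeat the comparison for the other draws. A repeated ball still has probability at most $\binom k2/N$. A pair containing one of the first two draws is joined in (b) and separated in (c) with probability at most $z_i-x_i\le1/N$. Every partition other than $\ze_k$ joins some pair. Summing over pairs and colours gives $\norm{P_\xi-\varrho_x^{(k)}}\le2hk^2/N$, with $h$ as in \eqref{eq:second}.

The two bounds and \eqref{eq:second} yield $\norm{P_\xi-\varrho_x^{(k)}}\le12(k^2/N)\norm{\varrho_x^{(k)}}$. Taking expectations proves the first claim. The second follows from Lemma \ref{le:coupling} and $\sum_{k=2}^nk^2\le n^3/2$.
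\end{proof}

\subsection{Asymmetric Wright--Fisher models with independent weights}

Let $N\ge2$ and $\eta_i=W_i/\sum_jW_j$, where $W_1,\dots,W_N$ are independent and take values in $(0,\infty)$. Let $m>0$ be the unique solution of $\sum_i\E[W_i/(W_i+m)]=1$, and define
\begin{equation}\label{eq:Lambda}
m_i=m\,\E\Big[\frac m{W_i+m}\Big],\qquad \hat p_i=\frac{W_i}{W_i+m_i},\qquad
\Lambda_N=\sum_{i=1}^N\E\big[\hat p_i^{\,2}\,\delta_{\hat p_i}\big].
\end{equation}
Write $\Pi^{\Lambda_N}$ for the $\Lambda_N$-coalescent.

\begin{theorem}\label{th:AWF}
For all independent weights and all $2\le n\le N$,
\[
\big||\Lambda_N|-c_N\big|\le Cc_N^2\qquad\text{and}\qquad d_n(\Pi^{\Lambda_N})\le Cn^3c_N .
\]
Along a sequence of such models with $c_N\to0$, the processes $(\Pi^{(N,n)}_{\lfloor t/c_N\rfloor})_{t\ge0}$ converge for every $n$ if and only if $\Lambda_N/|\Lambda_N|$ has a weak limit $\Lambda$. In that case the model is attracted to $\Lambda$.
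\end{theorem}

As in the i.i.d.\ case \cite{Sch,HM}, the idea is to replace the total weight of the competitors of a parent by a constant. The next lemma quantifies the cost of doing so, in a form that will also serve in Section \ref{sec:PD}. Put $\phi_k(x)=\min(1,k^2x^2)$.

\begin{lemma}\label{le:key}
Consider the AWF model with independent positive weights $Y_1,\dots,Y_N$, of sum $S$. Set
\[
p_i=\frac{Y_i}{1+Y_i},\qquad\lambda_i=\E p_i^2,\qquad\mu_i=\sum_{j\ne i}\E p_j,\qquad v_i=\sum_{j\ne i}\lambda_j .
\]
Given numbers $r_i\ge1/4$, let $\hat p_i=Y_i/(Y_i+r_i)$ and $\Lambda=\sum_i\E[\hat p_i^{\,2}\delta_{\hat p_i}]$. Then
\begin{equation}\label{eq:key}
\norm{P^{(k)}-Q_\Lambda^{(k)}}\le C\Big(k^2\sum_i\lambda_i\big(|r_i-\mu_i|+v_i\big)+\sum_{i\ne j}\E\phi_k(p_i)\,\E\phi_k(p_j)+k\,\P(S<\tfrac14)\Big).
\end{equation}
Moreover, if $J\subset[N]$ satisfies $\sum_{j\in J}\E p_j\ge1/2$, then
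\begin{equation}\label{eq:tail}
\P(S<\tfrac14)\le C\Big(\sum_{j\in J}\lambda_j\Big)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $w=\sum_{J}\lambda_j$. We have $S\ge\sum_Jp_j$, and $\E e^{-up_j}\le\exp(-u\E p_j+u^2\lambda_j/2)$ for $u\ge0$. Markov's inequality with $u=1/(4w)$ gives $\P(S<1/4)\le e^{-1/(32w)}$, which implies \eqref{eq:tail}.

For \eqref{eq:key}, we first discard simultaneous mergers. Condition on $\eta$, and let $K\le k/2$ be the number of parents chosen at least twice by $k$ children. The entry of $\sum_iH(\eta_i)$ associated with $I$ is the probability that $I$ is a block. Therefore
\begin{align*}
\Big\lVert\varrho^{(k)}_\eta-\sum_iH(\eta_i)\Big\rVert
&=\E\big[(1+K)\mathbf 1_{K\ge2}\mid\eta\big]\\
&\le\tfrac32\E[K(K-1)\mid\eta]\le\tfrac32\sum_{i\ne j}\phi_k(\eta_i)\phi_k(\eta_j).
\end{align*}
The last step holds because parents $i\neq j$ are both chosen at least twice with probability at most $\min(1,k^2\eta_i^2,k^2\eta_j^2,k^4\eta_i^2\eta_j^2)$. Fix a smooth $\chi:\R\to[0,1]$ that equals $0$ on $(-\infty,1/8]$ and $1$ on $[1/4,\infty)$. On $\{S\ge1/4\}$ we have $\eta_i\le\min(1,4Y_i)\le5p_i$. By independence,
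\begin{equation}\label{eq:step1}
\Big\lVert P^{(k)}-\sum_i\E[\chi(S)H(\eta_i)]\Big\rVert\le C\sum_{i\ne j}\E\phi_k(p_i)\,\E\phi_k(p_j)+k\,\P(S<\tfrac14).
\end{equation}

We now replace $S_i=S-Y_i$ by $r_i$. For $y>0$ and $r\ge0$, let
\[
F_y(r)=\chi(y+r)\,H\Big(\frac y{y+r}\Big).
\]
Differentiating a product of $k$ Bernoulli laws twice gives $\norm{H''}\le4k^2$. Since $H(0)=H'(0)=0$, it follows that $\norm{H(x)}+x\norm{H'(x)}+x^2\norm{H''(x)}\le Ck^2x^2$. For $x=y/(y+r)$ we have $\partial_rx=-x/(y+r)$ and $\partial_r^2x=2x/(y+r)^2$. Also $x\le9y/(1+y)$ when $y+r\ge1/8$. So $F_y$, $F_y'$ and $F_y''$ are bounded in norm on $[0,\infty)$ by $B_y=Ck^2y^2/(1+y)^2$.

Let $\bar S_i=\sum_{j\ne i}\min(Y_j,1)$. From $\min(Y_j,1)\le2p_j$ and $0\le\min(Y_j,1)-p_j\le2p_j^2$ we get
\[
\P(S_i\ne\bar S_i)\le4v_i,\qquad\operatorname{Var}\bar S_i\le4v_i,\qquad|\E\bar S_i-\mu_i|\le2v_i .
\]
A second-order Taylor expansion around $\E\bar S_i$ now gives
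\[
\norm{\E F_y(S_i)-F_y(r_i)}\le B_y\big(12v_i+|r_i-\mu_i|\big).
\]
Integrate over the law of $Y_i$, which is independent of $S_i$, and sum over $i$. We have $F_{Y_i}(S_i)=\chi(S)H(\eta_i)$ and $\sum_i\E F_{Y_i}(r_i)=\sum_i\E H(\hat p_i)=Q^{(k)}_\Lambda$. Together with \eqref{eq:step1}, this proves \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:AWF}]
Take $Y_i=W_i/m$, so that $\sum_i\E p_i=1$, and let $v=\sum_i\lambda_i\le1$. We claim that $v\le64c_N$. We have $\eta_i\ge p_i\prod_{j\ne i}(1-p_j)$, and $1-x\ge4^{-x}$ on $[0,1/2]$. By Jensen's inequality, $\E\eta_i^2\ge\lambda_i/16$ whenever $\E p_j\le1/2$ for all $j\ne i$. If all $\E p_j\le1/2$, this gives $c_N\ge v/16$. Otherwise exactly one index has $\E p_i>1/2$, and $c_N\ge\lambda_i/16\ge1/64$. The claim follows.

The variables in \eqref{eq:Lambda} are $\hat p_i=Y_i/(Y_i+\mu_i)$, with $\mu_i=1-\E p_i$. Thus $p_i\le\hat p_i\le2p_i$ for all indices but at most one, and $|\Lambda_N|\le5$. If $v>1/4$, then $c_N>2^{-8}$ and both inequalities are trivial.

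Suppose $v\le1/4$. Then every $\mu_i$ lies in $[1/2,1]$, so $v\le R_2=|\Lambda_N|\le4v$. Apply Lemma \ref{le:key} with $r_i=\mu_i$ and $J=[N]$. By \eqref{eq:second}, $\phi_k(p_i)\le\phi_k(\hat p_i)\le24\norm{H(\hat p_i)}$. Hence $\sum_i\E\phi_k(p_i)\le\min(k^2v,24R_k)$, and
\begin{equation}\label{eq:onestep}
\norm{P^{(k)}-Q^{(k)}_{\Lambda_N}}\le Ck^2vR_k\le Ck^2c_NR_k .
\end{equation}
The case $k=2$ gives the first inequality, and Lemma \ref{le:coupling} gives the second.

If $c_N\to0$ and $\Lambda_N/|\Lambda_N|\to\Lambda$, then \eqref{eq:onestep} implies \eqref{eq:MS}. The converse follows by passing to subsequences, because probability measures on $[0,1]$ form a compact set and a $\Lambda$-coalescent determines $\Lambda$.
\end{proof}

\subsection{Sharpness}

Consider the model of Eldon--Wakeley type \cite{EW} in which every generation has one family of fixed size $\ell\ge2$, and $N-\ell$ families of size one.

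\begin{proposition}\label{prop:sharp}
In this model, $d_n(\Pi^{\Xi_N})\ge c\,n^3c_N$ whenever $8\le n\le N$ and $n^3c_N\le1$.
\end{proposition}

\begin{proof}
Put $p=\sqrt{c_N}$, so that $np\le1/2$. At rate one, $\Pi^{\Xi_N}$ marks each block with probability $p$ and merges the marked blocks. Observe it at integer times, from a state with $k\in[n/2,n]$ blocks. By \eqref{eq:second} it moves with probability between $cn^2p^2$ and $Cn^2p^2$. On average it loses at most $\binom k2p^2$ blocks. With probability at least $cn^4p^4$ it makes a \emph{double} move, in which two disjoint pairs merge. So each move is double with probability at least $cn^2p^2$, and loses at most $C$ blocks on average.

Let $M$ be the number of moves up to the first one that is double or leaves fewer than $n/2$ blocks. Let $\delta$ be the probability that this move is double. Optional stopping gives $\delta\ge cn^2p^2\,\E M$ and $(1-\delta)n/2\le C\,\E M$. Hence $\delta\ge cn^3p^2$. Double moves are impossible in the discrete model.
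\end{proof}

The bound of Theorem \ref{th:AWF} is sharp for the same reason. Take the deterministic weights $W_1=p$ and $W_i=(1-p)/(N-1)$ for $i\ge2$, and let $N\to\infty$. Then $c_N\to p^2$ and $\Lambda_N\to p^2\delta_p$, while the probability that the discrete genealogy ever makes a double move tends to zero. We do not claim that the power of $n$ in the term $n^3/N$ of Theorem \ref{th:AC} is optimal. That term matters only when $c_N\ll1/N$, which never happens for AWF models.

\section{The Poisson--Dirichlet model}\label{sec:PD}

Let $0<\alpha<1$ and $\theta>-\alpha$. A size-biased pick from PD$(\alpha,\theta)$ is the sequence $\tilde V_i=B_i\prod_{j<i}(1-B_j)$, where the $B_i$ are independent Beta$(1-\alpha,\theta+i\alpha)$ variables \cite{PY}. For $\gamma\in\R$ we consider the AWF model with frequencies
\begin{equation}\label{eq:model}
\eta_i=\frac{\tilde V_i^\gamma}{\sum_{j=1}^N\tilde V_j^\gamma},\qquad1\le i\le N .
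\end{equation}
Write $\Be_s$ for the Beta$(2-s,s)$ law. We use the following notation, each quantity only in the cases where it is well defined:
\begin{gather*}
q=1+\frac\theta\alpha,\qquad\kappa=\frac\gamma\alpha,\qquad a=\frac q\kappa=\frac{\alpha+\theta}\gamma,\qquad u_N=\sum_{i=1}^Ni^{-\kappa},\qquad M_s=\frac{\Gamma(1-\alpha+s\gamma)}{\Gamma(1-\alpha)},\\
\sigma=\frac{M_2}{M_1^2},\qquad D=\sigma\frac{(1-\kappa)^2}{1-2\kappa},\qquad A=\frac{\Gamma(a)\Gamma(2-a)}{\kappa\,\Gamma(q)}\,\frac{M_a}{M_1^a}.
\end{gather*}
The critical index is $a_c=1/(1-\kappa)$ for $0<\kappa\le1/2$, and $a_c=2$ for $1/2\le\kappa\le1$.

\begin{theorem}\label{th:PD}
As $N\to\infty$, the model \eqref{eq:model} behaves as follows.

\noindent i) If $\gamma>\alpha$, then $\sum_{j\ge1}\tilde V_j^\gamma<\infty$ a.s. The genealogy converges, without rescaling, to the discrete-time coalescent whose increments are paintboxes of $(\tilde V_i^\gamma/\sum_{j\ge1}\tilde V_j^\gamma)_{i\ge1}$.

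\noindent ii) If $0<\gamma\le\alpha$ and $a<a_c$, then $c_N\sim Au_N^{-a}$ and the model is attracted to $\Be_a$.

\noindent iii) If $0<\gamma<\alpha/2$ and $a=a_c$, put $A'=A(1-\kappa)^a$. Then $c_N\sim(D+A')/N$ and the model is attracted to
\[
\frac{D\,\delta_0+A'\,\Be_a}{D+A'} .
\]
If $\theta$ is replaced by a sequence $\theta_N$ whose indices $a_N$ satisfy $(a_N/a_c-1)\log N\to z\in\R$, the same holds with $A'e^{-z}$ in place of $A'$.

\noindent iv) In all other cases with $0\le\gamma\le\alpha$, the model is attracted to $\delta_0$ (Kingman's coalescent), and
\[
c_N\sim\begin{cases}
D/N&\text{if }\kappa<1/2,\\
\sigma\log N/(2N)&\text{if }\kappa=1/2,\ a=2,\\
\sigma\log N/(4N)&\text{if }\kappa=1/2,\ a>2,\\[2pt]
\dfrac{\sigma}{\kappa\,\Gamma(q)}\,u_N^{-2}\log u_N&\text{if }\kappa>1/2,\ a=2,\\[8pt]
\dfrac{\sigma\,\Gamma(q-2\kappa)}{(2\kappa-1)\Gamma(q-1)}\,u_N^{-2}&\text{if }\kappa>1/2,\ a>2.
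\end{cases}
\]

\noindent v) If $\gamma<0$, put $b=(1-\alpha)/|\gamma|$, $L=\alpha/\Gamma(2-\alpha)$ and, for $b>1$, $\bar M=M_1/(1-\kappa)$. The model is attracted to $\delta_0$ if $b\ge2$, and to $\Be_b$ if $1\le b<2$, with
\[
c_N\sim\begin{cases}
D/N&\text{if }b>2,\\
2L\bar M^{-2}\log N/N&\text{if }b=2,\\
L\,\Gamma(1+b)\Gamma(2-b)\bar M^{-b}N^{1-b}&\text{if }1<b<2,\\
1/\log N&\text{if }b=1.
\end{cases}
\]
If $b<1$, then $c_N\to1-b$ and the genealogy converges, without rescaling, to the discrete-time coalescent whose increments are PD$(b,0)$ paintboxes.
\end{theorem}

For $\gamma=\alpha$ we recover the limits found in \cite{CM17}. In iii) the index $a_c$ is strictly below $2$, so the limit genealogy is discontinuous in $\theta$. On the line $\gamma=\alpha+\theta$, $-\alpha<\theta<0$, the limit is the Bolthausen--Sznitman coalescent $\Be_1$, on the time scale $N^{-\theta/\alpha}$. Every exponent in $(0,1)$ occurs in this way.

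\begin{remark}
For $\alpha/2<\gamma\le\alpha$ and $|\theta|<\alpha$, Theorem 5.1 i) of \cite{SW} gives the limit $\Be_q$, with $c_N$ of order $u_N^{-q}$. By Theorem \ref{th:PD} this fails whenever $\gamma<\alpha$. The discrepancy arises in the substitution $u=(1-y)^\gamma\zeta$ at the start of the proof in \cite{SW}. It yields
\[
(1-y)^{\alpha+\theta-1}\,|dy|=\gamma^{-1}\zeta^{-a}u^{a-1}\,du,
\]
whereas the exponent $q$ is used there in place of $a$. Part ii) of that theorem agrees with Theorem \ref{th:PD}, which sharpens its upper bounds on $c_N$ to equivalents.
\end{remark}

\subsection{Consequences for exponential models}

The $(N,\beta,\kappa)$-exponential model of \cite{SW}, with $\beta>1$ and $\kappa>0$, consists of $N$ particles on the line. A particle at $x$ has children at the atoms of a Poisson process of intensity $e^{\kappa x-s}ds$. The next generation is made of $N$ children drawn without replacement, a child at $s$ having weight $e^{\beta s}$. By Proposition 5.2 of \cite{SW}, which rests on \cite{CM17}, its genealogy is that of \eqref{eq:model} with $\alpha=1/\beta$, $\theta=0$ and $\gamma=\kappa/\beta$. Thus $q=1$ and $a=1/\kappa$.

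\begin{corollary}\label{cor:EM}
For every $\beta>1$, the $(N,\beta,\kappa)$-exponential model is attracted to $\delta_0$ if $\kappa\le1/2$. It is attracted to $\Be_{1/\kappa}$, with $c_N\sim Au_N^{-1/\kappa}$, if $1/2<\kappa\le1$. If $\kappa>1$, its genealogy converges to the discrete-time PD$(1/\kappa,0)$ coalescent.
\end{corollary}
\begin{proof}
Only the last limit needs to be identified. The ranked PD$(\alpha,0)$ weights are proportional to $T_i^{-1/\alpha}$, for a standard Poisson process $(T_i)$ \cite{PY}. Their $\gamma$-th powers are therefore proportional to $T_i^{-\kappa}$.
\end{proof}

These are the phases found in \cite{CM18} for $\beta=\infty$. The Bolthausen--Sznitman limit, stated in Theorem 5.3 of \cite{SW} for $1/2<\kappa\le1$, occurs only at $\kappa=1$.

\subsection{Conditional independence of the Poisson--Dirichlet weights}

Let $T_1$ be Gamma$(q)$, let the increments $T_{i+1}-T_i$ be standard exponential, and let $G_1,G_2,\dots$ be Gamma$(1-\alpha)$, all independent. Representations like the following one go back to \cite{PPY}; see also \cite{Jam,Bas}. We include a proof that covers all $\theta>-\alpha$.

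\begin{lemma}\label{le:rep}
With $J_i=G_iT_i^{-1/\alpha}$, the sequences $(J_i/J_1)_{i\ge1}$ and $(\tilde V_i/\tilde V_1)_{i\ge1}$ have the same law.
\end{lemma}
\begin{proof}
Fix $N$. Write $\rho_i=1-y_1-\dots-y_i$ and $\rho_0=1$. By stick-breaking, the density of $(\tilde V_i)_{i\le N}$ at $(y_i)$ is proportional to
\begin{equation}\label{eq:GEM}
\rho_N^{\theta+N\alpha-1}\prod_{i=1}^Ny_i^{-\alpha}\rho_{i-1}^{-1}.
\end{equation}
The density of $(T_i^{1/\alpha},J_i)_{i\le N}$ at $(w_i,x_i)$, for $0<w_1<\dots<w_N$, is proportional to
\[
w_1^\theta e^{-w_N^\alpha}\prod_{i=1}^Nx_i^{-\alpha}e^{-w_ix_i}.
\]
Let $\nu$ be the stable law with $\int e^{-wz}\nu(dz)=e^{-w^\alpha}$, and adjoin a variable $\zeta$ with conditional law $e^{w_N^\alpha-w_Nz}\nu(dz)$. Put $s_i=z+\sum_{i<j\le N}x_j$ and $w_0=0$. Then $w_Nz+\sum w_ix_i=\sum(w_i-w_{i-1})s_{i-1}$. Integrating out the increments of $w$, we see that the law of $((J_i)_{i\le N},\zeta)$ is proportional to
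\[
s_0^{-\theta}\prod_{i=1}^Nx_i^{-\alpha}s_{i-1}^{-1}\,dx\,\nu(dz).
\]
For fixed $z$, set $y_i=x_i/s_0$. Then $x_i=zy_i/\rho_N$ and $s_i=z\rho_i/\rho_N$, and the Jacobian is $z^N\rho_N^{-N-1}$. The resulting density of $y$ is proportional to \eqref{eq:GEM}. So $(J_i/(\zeta+J_1+\dots+J_N))_{i\le N}$ has the law of $(\tilde V_i)_{i\le N}$.
\end{proof}

Let $X_i=G_i^\gamma$ and $X=X_1$, so that $\E X^s=M_s$. Let $\tau=NT_1/T_{N+1}$, so that $\tau/N$ is Beta$(q,N)$. Given $T_1$ and $T_{N+1}$, the times $T_2,\dots,T_N$ are uniform order statistics. Permuting the weights, or multiplying them by a common factor, does not affect the genealogy. We may therefore work with
\begin{equation}\label{eq:weights}
W_1=X_1\tau^{-\kappa},\qquad W_i=X_iU_i^{-\kappa}\quad(2\le i\le N),
\end{equation}
where, given $\tau$, the $U_i$ are i.i.d.\ uniform on $(\tau,N)$. In particular, the weights are independent given $\tau$.

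\begin{remark}
When $\theta=0$, the points $\tau,U_2,\dots,U_N$ are, up to order, $N$ i.i.d.\ uniform points. For $\kappa>0$ the weights are then i.i.d.\ with tail index $1/\kappa$. So Corollary \ref{cor:EM} can be confirmed independently of what follows, by Theorem 1 of \cite{HM}.
\end{remark}

The intensity of the point process $(T_i)$ is
\[
g(s)=\frac1{\Gamma(q)}\Big(s^{q-1}e^{-s}+\int_0^st^{q-1}e^{-t}\,dt\Big).
\]
It satisfies $g(s)\sim s^{q-1}/\Gamma(q)$ as $s\to0$, and $g(s)\to1$ exponentially fast as $s\to\infty$. Given a sequence $m=m(N)>0$, define
\begin{equation}\label{eq:master}
p(s)=\frac X{X+ms^\kappa},\qquad\Lambda_N^*=\int_0^Ng(s)\,\E\big[p(s)^2\delta_{p(s)}\big]\,ds .
\end{equation}
From now on, constants may depend on $\alpha,\theta,\gamma$ and $k$.

\begin{proposition}\label{prop:master}
Suppose that
\begin{equation}\label{eq:H}
\int_0^N\E p(s)\,ds\to1\qquad\text{and}\qquad\eps_N:=\int_0^N\E[p(s)^2]\,ds\to0 .
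\end{equation}
Then $c_N\sim|\Lambda_N^*|\to0$. If $\Lambda_N^*/|\Lambda_N^*|\to\Lambda$ weakly, the model is attracted to $\Lambda$. This remains true if $q$ depends on $N$ and has a limit in $(0,\infty)$.
\end{proposition}

\begin{proof}
All the estimates below are uniform for $q$ in compact subsets of $(0,\infty)$. For every $\delta>0$ we have $|\Lambda_N^*|\le\int_0^\delta g+\eps_N\sup_{s\ge\delta}g(s)$, so $|\Lambda_N^*|\to0$. Since $p\le1$, we also have
\begin{equation}\label{eq:lower}
|\Lambda_N^*|\ge\frac{\eps_N}2\inf_{s\ge\eps_N/2}g(s)\ge c\,\eps_N^{q+1}.
\end{equation}
In view of \eqref{eq:MS}, it suffices to prove that $\norm{P^{(k)}-Q^{(k)}_{\Lambda^*_N}}=o(|\Lambda_N^*|)$ for each $k\ge2$.

Condition on $\tau=t$, and apply Lemma \ref{le:key} with $Y_i=W_i/m$ and $r_i=1$. Call the resulting measure $\Lambda^t$, and let $\Delta(t)$ be the left side of \eqref{eq:key}. In the notation of that lemma, $|\Lambda^t|=\lambda_1+v_1$, and
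\[
\mu_1=\frac{N-1}{N-t}\int_t^N\E p(s)\,ds,\qquad v_1=\frac{N-1}{N-t}\int_t^N\E[p(s)^2]\,ds .
\]

We first identify $\E\Lambda^\tau$. The density of $\tau$ is
\[
f_N(t)=\frac{\Gamma(N+q)}{\Gamma(N)N^q}\,\frac{t^{q-1}}{\Gamma(q)}\Big(1-\frac tN\Big)^{N-1},\qquad 0<t<N.
\]
Its ratio to $t^{q-1}e^{-t}/\Gamma(q)$ tends to $1$ uniformly on bounded sets. Moreover, for $N\ge4$,
\begin{equation}\label{eq:fN}
\frac N{N-t}f_N(t)\le Ct^{q-1}e^{-t/2}.
\end{equation}
The measure $\E\Lambda^\tau$ is given by \eqref{eq:master} with $g$ replaced by $g_N(s)=f_N(s)+\int_0^s\frac{N-1}{N-t}f_N(t)\,dt$. The two properties of $f_N$ show that $g_N/g\to1$ uniformly on $(0,N)$. Hence $\E\Lambda^\tau-\Lambda_N^*$ has total variation $o(|\Lambda_N^*|)$. Since $Q_\Lambda^{(k)}$ is linear in $\Lambda$, it remains to show that $\E\Delta(\tau)=o(|\Lambda_N^*|)$.

Let $t_N=\eps_N^{-1/2}$. By \eqref{eq:H} and Cauchy--Schwarz, $N\eps_N\ge1-o(1)$, so $t_N=O(\sqrt N)$. Likewise $\int_0^{t_N}\E p(s)\,ds\le(t_N\eps_N)^{1/2}\to0$. Thus $\mu_1\to1$ and $v_1\to0$, uniformly in $t\le t_N$. For $i\ge2$ we have $|\mu_i-\mu_1|=|\E p_1-\E p_i|\le|\Lambda^t|^{1/2}$. Therefore
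\[
\sum_i\lambda_i|1-\mu_i|\le|\Lambda^t|\,|1-\mu_1|+v_1|\Lambda^t|^{1/2}\le|\Lambda^t|\big(|1-\mu_1|+v_1^{1/2}\big).
\]
Also $\sum_{i\ne j}\lambda_i\lambda_j\le2v_1|\Lambda^t|$. By \eqref{eq:tail} with $J=\{2,\dots,N\}$, the conditional probability that $S<1/4$ is at most $Cv_1^2\le Cv_1|\Lambda^t|$. So \eqref{eq:key} gives $\Delta(t)=o(1)|\Lambda^t|$, uniformly in $t\le t_N$.

For $t>t_N$ we use the crude bound $\Delta(t)\le1+k^2|\Lambda^t|\le CN/(N-t)$. By \eqref{eq:fN}, these values contribute $O(e^{-t_N/3})$ to $\E\Delta(\tau)$. By \eqref{eq:lower}, this is $o(|\Lambda_N^*|)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:PD}}

For measures, we write $\nu_N\simeq\ell_N\nu$ if $\nu_N/\ell_N\to\nu$ weakly. Throughout, $\psi$ is a continuous function on $[0,1]$. The substitution $x=1/(1+y)$ gives
\begin{equation}\label{eq:beta}
\int_0^\infty\frac{y^{s-1}}{(1+y)^2}\,\psi\Big(\frac1{1+y}\Big)dy=\Gamma(s)\Gamma(2-s)\int\psi\,d\Be_s,\qquad0<s<2 .
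\end{equation}
The case $\gamma=0$ is the classical Wright--Fisher model, for which $c_N=1/N$ and $D=1$.

\begin{proof}[Proof of i)]
Here $\kappa>1$. Since $T_i/i\to1$ a.s.\ and $\E\sum X_ii^{-\kappa}<\infty$, the series $\sum J_i^\gamma$ converges a.s. By Lemma \ref{le:rep}, so does $\sum\tilde V_i^\gamma$. Hence the vectors \eqref{eq:model} converge a.s.\ in $\ell^1$, and all transition probabilities converge.
\end{proof}

\begin{proof}[Proof of ii), iii) and iv)]
Let $0<\kappa\le1$. Then $X$ has all positive moments. Take $m=M_1u_N$, which tends to infinity. By dominated convergence, for $j=1,2,3$,
\begin{equation}\label{eq:moments}
\E[p(s)^j]=(1+o(1))M_j(ms^\kappa)^{-j}\qquad\text{uniformly in }s\ge1,
\end{equation}
and $\int_0^1\E p(s)\,ds\to0$. Since $\int_1^Ns^{-\kappa}ds\sim u_N$, condition \eqref{eq:H} follows. Split $\Lambda_N^*=\Lambda_N'+\Lambda_N''$ according to whether $s\le1$ or $s>1$ in \eqref{eq:master}.

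\emph{The range $s>1$.} By \eqref{eq:moments}, $\int x\,\Lambda_N''(dx)=O(|\Lambda_N''|/m)$, so this part concentrates at $0$. Its mass is asymptotic to $\sigma u_N^{-2}\int_1^Ng(s)s^{-2\kappa}ds$. Using $g\to1$, and $u_N\sim N^{1-\kappa}/(1-\kappa)$ for $\kappa<1$, we get
\begin{equation}\label{eq:bulk}
\Lambda_N''\simeq\delta_0\times\begin{cases}
D/N&\text{if }\kappa<1/2,\\
\sigma\log N/(4N)&\text{if }\kappa=1/2,\\
\sigma u_N^{-2}\int_1^\infty g(s)s^{-2\kappa}ds&\text{if }\kappa>1/2.
\end{cases}
\end{equation}

\emph{The range $s\le1$.} We claim that
\begin{equation}\label{eq:head}
\Lambda_N'\simeq\begin{cases}
Au_N^{-a}\,\Be_a&\text{if }a<2,\\
\frac\sigma{\kappa\Gamma(q)}\,u_N^{-2}\log u_N\;\delta_0&\text{if }a=2,\\
\sigma u_N^{-2}\int_0^1g(s)s^{-2\kappa}ds\;\delta_0&\text{if }a>2.
\end{cases}
\end{equation}
If $a>2$, then $g(s)s^{-2\kappa}$ is integrable on $(0,1)$. The claim then follows by dominated convergence, since $p(s)\to0$ and $m^2p(s)^2$ increases to $X^2s^{-2\kappa}$ as $m\to\infty$.

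For $a\le2$, write $g(s)=s^{q-1}\tilde g(s^\kappa)/\Gamma(q)$. The function $\tilde g$ is bounded on $(0,1]$ and tends to $1$ at $0$. The substitution $y=ms^\kappa/X$ gives
\[
\int\psi\,d\Lambda_N'=\frac{m^{-a}}{\kappa\Gamma(q)}\,\E\bigg[X^a\int_0^{m/X}\tilde g\Big(\frac{Xy}m\Big)\frac{y^{a-1}}{(1+y)^2}\,\psi\Big(\frac1{1+y}\Big)dy\bigg].
\]
If $a<2$, dominated convergence and \eqref{eq:beta} prove the claim. If $a=2$, the inner integral is $(\psi(0)+o(1))\log m$ for fixed $X$. Indeed, on $K\le y\le m/K$ the product of $y$ and the integrand is uniformly close to $\psi(0)$ when $K$ is large, and the remaining range contributes a bounded amount for fixed $K$. The inner integral is also $O(\log m+\log(1+1/X))$, and $X^2\log(1+1/X)\le X$. So dominated convergence applies again, and \eqref{eq:head} is proved.

\emph{Comparison.} By Proposition \ref{prop:master}, it remains to add \eqref{eq:bulk} and \eqref{eq:head}.

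Let $\kappa>1/2$. Then $\Lambda_N'$ dominates if $a\le2$. If $a>2$, both parts have order $u_N^{-2}$ and concentrate at $0$. In that case $q>2\kappa>1$ and $g'(s)=s^{q-2}e^{-s}/\Gamma(q-1)$, so integration by parts gives
\[
\int_0^\infty g(s)s^{-2\kappa}ds=\frac{\Gamma(q-2\kappa)}{(2\kappa-1)\Gamma(q-1)} .
\]

Let $\kappa=1/2$. Then $\Lambda_N'$ dominates if $a<2$, and $\Lambda_N''$ dominates if $a>2$. If $a=2$, then $q=1$, and each part is $\simeq(\sigma\log N/(4N))\,\delta_0$.

Let $\kappa<1/2$, so that $a_c<2$ and $u_N^{-a}\sim(1-\kappa)^aN^{-a/a_c}$. Then $\Lambda_N'$ dominates if $a<a_c$, and $|\Lambda_N'|=o(1/N)$ if $a>a_c$. If $a=a_c$, then $N\Lambda_N^*\to D\delta_0+A'\Be_a$.

Finally, suppose $(a_N/a_c-1)\log N\to z$. Then $a_N\to a_c\in(1,2)$, and the dominating functions above can be chosen uniformly for $a$ near $a_c$. So \eqref{eq:bulk} is unchanged, and $\Lambda_N'\simeq Au_N^{-a_N}\Be_{a_c}$. Since $Au_N^{-a_N}\sim A'e^{-z}/N$, the last assertion of iii) follows.
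\end{proof}

\begin{proof}[Proof of v)]
Now $\kappa<0$, and $X$ has density $b\,x^{-b-1}\exp(-x^{1/\gamma})/\Gamma(2-\alpha)$. Let $Z=XU^{-\kappa}$, with $U$ uniform on $(0,1)$ and independent of $X$. Since $\E U^{-\kappa b}=\alpha$, the density of $Z$ has the form
\begin{equation}\label{eq:Z}
Lb\,z^{-b-1}\omega(z),\qquad0\le\omega\le1,\qquad\lim_{z\to\infty}\omega(z)=1 .
\end{equation}
Moreover, $\E Z=\bar M$ if $b>1$, and $\E Z^2=M_2/(1-2\kappa)$ if $b>2$.

Suppose first that $b\ge1$. Take $m=\bar mN^{-\kappa}$, where $\bar m=\bar MN$ if $b>1$ and $\bar m=LN\log N$ if $b=1$. Then $p(NU)=Z/(Z+\bar m)=:\bar p$. We have $\int_0^N\E p(s)\,ds=N\E\bar p\to1$, by dominated convergence if $b>1$, and because $\E\bar p\sim L\log\bar m/\bar m$ if $b=1$. Let $\bar\Lambda_N=N\E[\bar p^{\,2}\delta_{\bar p}]$. This is \eqref{eq:master} with $g$ replaced by $1$, so $|\bar\Lambda_N|=\eps_N$.

If $b>2$, dominated convergence gives $N\bar\Lambda_N\to(\E Z^2/\bar M^2)\delta_0=D\delta_0$. If $b\le2$, we use \eqref{eq:Z} and $y=\bar m/z$ to write
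\[
\int\psi\,d\bar\Lambda_N=NLb\,\bar m^{-b}\int_0^\infty\omega\Big(\frac{\bar m}y\Big)\frac{y^{b-1}}{(1+y)^2}\,\psi\Big(\frac1{1+y}\Big)dy .
\]
For $b<2$, \eqref{eq:beta} yields $\bar\Lambda_N\simeq NL\,\Gamma(1+b)\Gamma(2-b)\bar m^{-b}\,\Be_b$. For $b=2$, the range $y>\bar m$ corresponds to $Z<1$ and contributes $O(N\bar m^{-2})$ to the left side. The range $y\le\bar m$ is treated as in the case $a=2$ above. Hence $\bar\Lambda_N\simeq2NL\,\bar m^{-2}\log\bar m\;\delta_0$. In each case $\eps_N\to0$, so \eqref{eq:H} holds, and $\bar\Lambda_N$ has the mass and shape stated in v).

It remains to compare $\bar\Lambda_N$ with $\Lambda_N^*$. Since $\E[p(s)^2]$ is nondecreasing in $s$, it is at most $2\eps_N/N$ for $s\le N/2$. So the total variation of $\Lambda_N^*-\bar\Lambda_N$ is at most
\[
\frac{2\eps_N}N\int_0^\infty|g-1|+\eps_N\sup_{s\ge N/2}|g(s)-1|=o(\eps_N).
\]
Proposition \ref{prop:master} completes the case $b\ge1$.

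Suppose now that $b<1$. In \eqref{eq:weights}, write $U_i=\tau+(N-\tau)U_i'$ for $i\ge2$, where $U_1',\dots,U_N'$ are i.i.d.\ uniform on $(0,1)$ and independent of $\tau$ and the $X_i$. Let $Z_i=X_i(U_i')^{-\kappa}$; these are i.i.d.\ copies of $Z$. We have $\tau/N\to0$ in probability, and $u\mapsto u^{-\kappa}$ is uniformly continuous on $[0,1]$. Therefore
\[
\sum_{i\le N}|N^\kappa W_i-Z_i|\le X_1+o_{\P}(1)\sum_{i\le N}X_i .
\]
Both $N^{-1/b}\sum X_i$ and $N^{-1/b}\sum Z_i$ converge in law to positive stable variables, so the right side is $o_\P(\sum Z_i)$. Hence the $\ell^1$ distance between the normalized vectors $(W_i/\sum W_j)$ and $(Z_i/\sum Z_j)$ tends to $0$ in probability. The two AWF models thus have the same limiting transition probabilities. For i.i.d.\ weights with $\P(Z>z)\sim Lz^{-b}$ and $0<b<1$, Theorem 1(v) of \cite{HM} states that $c_N\to1-b$ and that the genealogy converges to the discrete-time PD$(b,0)$ coalescent.
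\end{proof}

\begin{thebibliography}{99}
\bibitem{Bas} B. Basrak. On generalized arcsine laws and residual allocation models. arXiv:2510.22066.
\bibitem{Ber} J. Bertoin. \emph{Random Fragmentation and Coagulation Processes}. Cambridge University Press, 2006.
\bibitem{BDMM} \'E. Brunet, B. Derrida, A. H. Mueller and S. Munier. Effect of selection on ancestry: an exactly soluble case and its phenomenological generalization. \emph{Phys. Rev. E} 76 (2007), 041104.
\bibitem{Cor} A. Cortines. The genealogy of a solvable population model under selection with dynamics related to directed polymers. \emph{Bernoulli} 22 (2016). arXiv:1406.1432.
\bibitem{CM17} A. Cortines and B. Mallein. A $N$-branching random walk with random selection. \emph{ALEA} 14 (2017). arXiv:1605.03401.
\bibitem{CM18} A. Cortines and B. Mallein. The genealogy of an exactly solvable Ornstein--Uhlenbeck type branching process with selection. \emph{Electron. Commun. Probab.} 23 (2018). arXiv:1802.01132.
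\bibitem{EW} B. Eldon and J. Wakeley. Coalescent processes when the distribution of offspring number among individuals is highly skewed. \emph{Genetics} 172 (2006), 2621--2633.
\bibitem{HM} T. Huillet and M. M\"ohle. Asymptotic genealogies for a class of generalized Wright--Fisher models. \emph{Mod. Stoch. Theory Appl.} 9 (2022). arXiv:2106.10939.
\bibitem{Jam} L. F. James. Stick-breaking PG$(\alpha,\zeta)$-generalized gamma processes. arXiv:1308.6570.
\bibitem{Moh} M. M\"ohle. Total variation distances and rates of convergence for ancestral coalescent processes in exchangeable population models. \emph{Adv. Appl. Probab.} 32 (2000), 983--993.
\bibitem{MS} M. M\"ohle and S. Sagitov. A classification of coalescent processes for haploid exchangeable population models. \emph{Ann. Probab.} 29 (2001), 1547--1562.
\bibitem{PPY} M. Perman, J. Pitman and M. Yor. Size-biased sampling of Poisson point processes and excursions. \emph{Probab. Theory Related Fields} 92 (1992), 21--39.
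\bibitem{Pit} J. Pitman. Coalescents with multiple collisions. \emph{Ann. Probab.} 27 (1999), 1870--1902.
\bibitem{PY} J. Pitman and M. Yor. The two-parameter Poisson--Dirichlet distribution derived from a stable subordinator. \emph{Ann. Probab.} 25 (1997), 855--900.
\bibitem{Sag} S. Sagitov. The general coalescent with asynchronous mergers of ancestral lines. \emph{J. Appl. Probab.} 36 (1999), 1116--1125.
\bibitem{Sch} J. Schweinsberg. Coalescent processes obtained from supercritical Galton--Watson processes. \emph{Stochastic Process. Appl.} 106 (2003), 107--139.
\bibitem{SW} A. Siri-J\'egousse and A. H. Wences. Exchangeable coalescents beyond the Cannings class. arXiv:2212.02154.
\end{thebibliography}

\end{document}
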